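\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{algorithm}[theorem]{Algorithm}
\newtheorem{SDP}[theorem]{SDP}

\newcommand{\vbm}{\textsf{VBM}}
\newcommand{\e}{\varepsilon}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\hA}{\widehat A}
\newcommand{\Bin}{\mathrm{Bin}}
\DeclareMathOperator{\E}{\mathbb E}

\title{Sharp Thresholds for Exact Recovery of\\ Planted Sparse Vertex Cuts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the semi-random model of Louis and Venkat, two halves of a graph meet only along boundary sets of $m$ vertices each. The boundary sets are joined by a bipartite graph with degrees between $1$ and $c$, each boundary vertex has on average $D$ random neighbors in the interior of its own half, and a monotone adversary adds further edges. Louis and Venkat recover the halves exactly when $c$ is bounded, $D$ is a large multiple of $\log n$, and the interiors have constant spectral gap.

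We find the sharp threshold for $D$ for every value of $c$, when the boundary is a small fraction of the graph. It is the root $D\ge c$ of $D-c-c\ln(D/c)=\ln m$, with $c$ capped at $m$. Recovery is information-theoretically impossible below the threshold. Above it we give a polynomial time algorithm, which needs only that the interiors are nearly regular with spectral gap $\Omega(1/D)$. If $D^2m/n$ is at least a large multiple of $c+\log m$, it needs only that they are connected. For $c=O(\log m)$ we show that this pair of alternatives is optimal up to constant factors.
\end{abstract}

\section{Introduction}

For a graph $G=(V,E)$ and a set $A\subseteq V$, let $\partial A$ be the set of endpoints of the edges between $A$ and $V\setminus A$, and let $f(A)=|\partial A|$. The vertex expansion of $A$ is
\[
\phi^{\mathsf V}(A)=|V|\,\frac{f(A)}{|A|\,|V\setminus A|}\,.
\]
Minimizing this quantity is NP-hard. On worst-case inputs one can approximate the minimum within a factor $O(\sqrt{\log n})$ \cite{FHL08}, or find a set of expansion $O(\sqrt{\mathsf{OPT}\log d})$ when the degrees are at most $d$ \cite{LRV13}.

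Louis and Venkat \cite{LV18} introduced a semi-random model for the balanced version of the problem. It describes two communities that interact only through a few representatives, and they showed that in a certain range of parameters a semidefinite program identifies the communities exactly. For the stochastic block model, the corresponding model for edge cuts, the point at which exact recovery becomes possible is known, and efficient algorithms reach it. We prove results of this kind for vertex cuts.

\paragraph{Organization.}
Sections~\ref{sec:model} and~\ref{sec:results} contain the model and the results. Section~\ref{sec:gap} gives an algorithm for instances with a small spectral gap, and Section~\ref{sec:nogap} gives one that uses no quantitative bound on the gap. The lower bounds are in Section~\ref{sec:lower}.

\subsection{The Vertex Expansion Block Model}\label{sec:model}

\begin{definition}[\vbm, \cite{LV18}]\label{def:vbm}
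The parameters are $n,\e_1,\e_2,p_1,p_2,\lambda_1,\lambda_2$, an integer $c\ge1$ and a real $r\ge1$. A graph $G$ on $n$ vertices is built in five steps.
\begin{enumerate}
\item The vertices are split into halves $S,S'$. \emph{Boundary sets} $T\subset S$ and $T'\subset S'$ of sizes $\e_1n$ and $\e_2n$ are chosen. We call $I=S\setminus T$ and $I'=S'\setminus T'$ the \emph{interiors}.
\item Each pair in $I\times T$ becomes an edge with probability $p_1$, and each pair in $I'\times T'$ with probability $p_2$, all independently.
\item An adversary places graphs of spectral gap at least $\lambda_1$ and $\lambda_2$ on $I$ and $I'$. In each of them the largest degree is at most $r$ times the smallest.
\item The adversary places a bipartite graph between $T$ and $T'$ with all degrees in $[1,c]$.
\item The adversary adds any edges it likes inside $S$, inside $S'$, and between $T$ and $T'$.
\end{enumerate}
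\end{definition}

The spectral gap is the second smallest eigenvalue of the normalized Laplacian. As in \cite{LV18}, $\lambda_i=0$ means that step 3 places no restriction on that side. Each step may depend on the outcome of the earlier ones. \emph{Exact recovery} means outputting the unordered pair $\{S,S'\}$. (The definition in \cite{LV18} also allows $c<1$, which skips step 4. That option serves their approximation results; their proof of exact recovery uses $c\ge 1$.)

We write
\[
m_i=\e_in,\qquad M_i=n/2-m_i,\qquad D_i=p_iM_i,\qquad \bar c_i=\min\{c,m_{3-i}\}.
\]
Thus $D_i$ is the expected number of random neighbors of a boundary vertex. The model is \emph{symmetric} if the two sides have equal parameters, and then we drop the index.

\subsection{Our Results}\label{sec:results}

The main theorem of \cite{LV18} gives exact recovery in polynomial time when $p_i\ge C(\log n)/n$, the parameters $\e_i,c,r$ are below certain universal constants, and $\lambda_i$ is above one. Keeping track of the parameters in its proof gives the requirements
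\begin{equation}\label{eq:old}
D_i\ \ge\ C\,\frac{c\,r^3\log n}{\lambda_i}\qquad\text{and}\qquad \lambda_i\ \ge\ C\,c\,r^3\e_i .
\end{equation}
To our knowledge this has remained the best guarantee for exact recovery in \vbm, and no information-theoretic lower bound has been given.

For $x,a>0$ let
\[
\psi(x,a)=x-a-a\ln(x/a),
\]
and let $\tau(a,m)$ be the unique $x\ge a$ with $\psi(x,a)=\ln m$. We have $a+\ln m\le\tau(a,m)\le2(a+\ln m)$. Moreover $\tau(a,m)\sim\ln m$ if $a=o(\ln m)$, and $\tau(a,m)\sim a$ if $a/\ln m\to\infty$. In the symmetric model we put $\tau=\tau(\bar c,m)$. Our main result is that $\tau$ is the threshold for $D$.

\begin{theorem}\label{thm:main}
For every $\gamma\in(0,1]$ there are constants $\e_0,C>0$ and a randomized polynomial time algorithm with the following property. Consider the symmetric model with $m\to\infty$ and $m\le\e_0n$, and suppose that
\begin{enumerate}
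\item[(i)] $D\ge(1+\gamma)\tau$;
\item[(ii)] $\lambda D\ge Cr$ \ or \ $pmD\ge C\tau$;
\item[(iii)] $\lambda>0$ \ or \ $M(1-p)^m\to0$.
\end{enumerate}
Given $G$ and the parameters, the algorithm outputs $\{S,S'\}$ with probability $1-o(1)$.
\end{theorem}

Each of the three hypotheses has a converse.

\begin{theorem}\label{thm:lower}
There is an absolute constant $C'$ such that the following holds for every fixed $\gamma\in(0,1)$. Consider the symmetric model with $m\to\infty$ and $m\le n/100$, and suppose that at least one of the following holds:
\begin{enumerate}
\item[(i$'$)] $D\le(1-\gamma)\tau$;
\item[(ii$'$)] $r\ge2$, \ $\lambda D\le1/C'$ \ and \ $pmD\le(1-\gamma)\ln m$;
\item[(iii$'$)] $\lambda=0$ \ and \ $M(1-p)^m\to\infty$.
\end{enumerate}
Then there is an adversary against which every algorithm, whatever its running time, outputs $\{S,S'\}$ with probability at most $1/2+o(1)$.
\end{theorem}

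So (i) and (iii) are sharp for all $c$. Condition (ii) is tight up to constant factors when $2\le r=O(1)$ and $c=O(\log m)$, and in that range the two theorems describe the whole region of exact recovery for small boundaries. For example, let $m/n$ be a small constant and let $c$ be bounded. Then $D\ge(1+\gamma)\ln n$ suffices, and the expanders of \cite{LV18} can be replaced by arbitrary connected graphs.

We do not determine the best dependence on $r$. We also leave open the case in which $\lambda D$ is small and $\log m\ll pmD\ll c$.

The next theorem allows different parameters on the two sides and has an explicit error probability.

\begin{theorem}\label{thm:gap}
For every $\gamma\in(0,1]$ there is a constant $C$ such that the following holds. Let $\e\ge\e_1+\e_2$, and suppose that for $i=1,2$,
\[
D_i\ge(1+\gamma)\,\tau(\bar c_i,m_i)\qquad\text{and}\qquad \lambda_i\ge Cr\,(\e+1/D_i).
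\]
Then a deterministic polynomial time algorithm, given only $G$ and $\e$, outputs $\{S,S'\}$ with probability at least $1-Ce^{-\min\{D_1,D_2\}/C}$.
\end{theorem}

Taking $\e$ to be a small constant and $D_i=\Omega(\log n)$ gives the main theorem of \cite{LV18}. The product $cr^3(\log n)/\lambda_i$ in \eqref{eq:old} has become the sum $c+\log m_i+r/\lambda_i$, and the permitted size of the boundary no longer depends on $c$.

For constant $c,r,\lambda$ we also bound the second-order term of the threshold. The two bounds agree when $c\ge16r/\lambda$.

\begin{theorem}\label{thm:window}
Fix $c$, $r$ and $\lambda>0$, and let $a=\max\{c,16r/\lambda\}$. Consider the symmetric model with $m\to\infty$ and $m\le\lambda n/(4000r)$. If $D-\ln m-a\ln\ln m\to+\infty$, then exact recovery is possible in polynomial time with probability $1-o(1)$. If $D-\ln m-c\ln\ln m\to-\infty$, then the conclusion of Theorem~\ref{thm:lower} holds.
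\end{theorem}

\subsection{Related Work}

\paragraph{Planted vertex cuts.}
The closest work is \cite{LV18}. Besides exact recovery, it gives constant factor bi-criteria approximations under hypotheses on only one side of the cut; our theorems need hypotheses on both sides and do not imply those results. Bi-criteria approximations for $k$-way partitions appear in \cite{LV19}. Bressan et al.\ \cite{BCD26} approximately recover a set with a small vertex boundary in a more adversarial model, with the help of label queries.

\paragraph{Stochastic block models and semi-random edge cuts.}
The threshold for exact recovery in the two-community block model is due to Abbe, Bandeira and Hall \cite{ABH16} and to Mossel, Neeman and Sly \cite{MNS15}. The scheme of finding a rough partition and then correcting it is standard in that literature. Monotone adversaries for edge cuts are studied in \cite{FK01,MPW16}. Our rough partition rests on the observation, taken from \cite{MMV12,LV18}, that expansion forces the SDP vectors to cluster.

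\paragraph{Techniques that we borrow.}
Improving a cut by a flow computation that penalizes deviation from it is an idea of Andersen and Lang \cite{AL08}. Proving integrality of a relaxation by combining a rounding scheme with stability of the optimum follows Makarychev, Makarychev and Vijayaraghavan \cite{MMV14}. The anchored sets of Section~\ref{sec:nogap} and their recursive splitting are modeled on the tangles and the treewidth algorithm of Robertson and Seymour \cite{RS91,RS95}, and unbreakable sets are as in \cite{CLP14}. Lemma~\ref{lem:split} adapts to vertex cuts the linear programming approach to small sparse cuts of \cite{BFK11,ALLS24}, using the rounding of \cite{CKR05}.

\subsection{SDP Relaxations}

The first program is that of \cite{LV18}, in vector form. Its optimum is at most $4f(S)$.

\begin{SDP}\label{sdp:basic}
Minimize $\sum_{v}\eta_v$, where $\eta_v=\max_{w\in N[v]}\norm{u_v-u_w}^2$, over unit vectors $(u_v)_{v\in V}$ with $\sum_vu_v=0$. Here $N[v]$ consists of $v$ and its neighbors.
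\end{SDP}

The second program depends on two \emph{seed sets} $F,F'\subseteq V$ and a number $q$. Call $A\subseteq V$ \emph{admissible} if $|F\setminus A|\le q$ and $|F'\cap A|\le q$.

\begin{SDP}\label{sdp:seed}
There is a unit vector $u_v$ for each $v\in V\cup\{\omega,\omega'\}$, where $\omega,\omega'$ are two new points and $u_{\omega'}=-u_\omega$. Write
\[
d(v,w)=\tfrac14\norm{u_v-u_w}^2,\qquad (v|w)_\omega=\tfrac12\big(d(\omega,v)+d(\omega,w)-d(v,w)\big),
\]
and define $(v|w)_{\omega'}$ in the same way. Minimize $\sum_{v\in V}\ell_v$, where $\ell_v=\max_{w,w'\in N[v]}d(w,w')$, subject to all triangle inequalities for $d$ and
\begin{equation}\label{eq:lift}
\sum_{w\in F}(v|w)_\omega\le q\,d(\omega,v),\qquad \sum_{w\in F'}(v|w)_{\omega'}\le q\,d(\omega',v)\qquad\text{for all }v\in V.
\end{equation}
The \emph{rounding} of a solution is the set $\{v\in V: d(\omega,v)<1/2\}$.
\end{SDP}

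An admissible set $A$ gives a feasible solution of value $f(A)$: put $u_v=u_\omega$ on $A$ and $u_v=u_{\omega'}$ elsewhere. Then $(v|w)_\omega$ indicates that $v,w\notin A$. So the first inequality in \eqref{eq:lift} is the constraint $|F\setminus A|\le q$ multiplied by the indicator of $v\notin A$, in the manner of Sherali and Adams \cite{SA90}. Throughout, we ignore exponentially small numerical errors.

\subsection{Proof Overview}

\paragraph{Theorems~\ref{thm:gap} and~\ref{thm:window}.}
We do not try to show that $S$ minimizes $f$. Moving a boundary vertex across the cut together with its random neighbors may remove $c$ vertices from $\partial S$ and add only about $\lambda D$. However, the same move saves at most one vertex of a \emph{separator}, however large $c$ is. We therefore correct a rough partition twice. A minimum separator computation places all interior vertices correctly. With the interiors fixed, we then minimize $f$. This succeeds under a Hall-type condition on the random edges, whose threshold is $\tau$.

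\paragraph{Theorem~\ref{thm:main}.}
Without a spectral gap, $T$ is still held together by the interior vertices that have two or more neighbors in it. This makes $S$ the unique best cut that separates most of $T$ from most of $T'$. We find seed sets that stand in for $T$ and $T'$ but may contain some errors. A penalty for each misplaced seed would preserve those errors. A plain linear budget for misplaced seeds would let a relaxation mix $S$ with the empty cut. The constraints \eqref{eq:lift} avoid both problems, and we show that SDP~\ref{sdp:seed} is integral.

\paragraph{Theorem~\ref{thm:lower}.}
In each case the adversary completes the random edges to a graph with an automorphism that moves the planted bisection.

\subsection{Notation}

We put $k=m_1+m_2=f(S)$. For a set or a vertex $Y$, we write $\Gamma(Y)$ for its set of neighbors along the random edges of step 2. A maximum over an empty set is zero. We state properties of $S,T,I$, and omit the index $1$ when only this side is involved; the other side is treated identically.

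A vertex $v$ lies in $\partial A$ exactly when $A$ splits $N[v]$. So $f$ is the cut function of a hypergraph. It is therefore submodular, and it can be minimized over all sets between two given sets by one maximum flow \cite{Law73}.

The function $\psi$ is homogeneous of degree one and increasing in $x\ge a$. On $(0,1]$ the function $\psi(1,\alpha)$ is decreasing, is at least $(1-\alpha)^2/2$, and tends to $1$ as $\alpha\to0$. For a binomial variable $X$ with $M$ trials we use the Chernoff bound $\Pr[X\le a]\le e^{-\psi(\E X,a)}$ for $0<a\le\E X$. We also use Hoeffding's bound $e^{-2s^2/M}$ for a deviation by $s$ in a given direction.

\begin{fact}\label{fact:psi}
Let $\gamma\in(0,1]$ and $\mu=\gamma^3/16$. If $D\ge(1+\gamma)\tau(a,m)$, then $\psi(D,a)\ge\ln m+\mu D$ and $\ln m\le(1-\gamma/2)D$.
\end{fact}
\begin{proof}
The ratio $\psi(x,a)/x=\psi(1,a/x)$ increases with $x\ge a$. Hence $\ln m\le\psi(D,a)/(1+\gamma)\le(1-\gamma/2)\psi(D,a)$. Also $\gamma^2D/8\le\psi(D,a)\le D$, because $a/D\le1-\gamma/2$.
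\end{proof}

\section{Exact Recovery with a Small Spectral Gap}\label{sec:gap}

A \emph{separation} is a partition $(A,Z,B)$ of $V$ with no edge between $A$ and $B$.

\begin{algorithm}\label{alg:gap}
The input is $G$ and $\e$. Let $\kappa=50\e$.
\begin{enumerate}
\item Solve SDP~\ref{sdp:basic}. Let $\hA$ be the set of positive coordinates of a top eigenvector of the Gram matrix of the solution.
\item Find a separation $(A,Z,B)$ minimizing $\Phi=|Z|+\kappa|B\cap\hA|+\kappa|A\setminus\hA|$.
\item Find a set $P$ minimizing $f(P)$ subject to $A\subseteq P\subseteq A\cup Z$. Output $\{P,V\setminus P\}$.
\end{enumerate}
\end{algorithm}

Step 2 is a minimum cut problem. Vertices have capacity $1$ and edges of $G$ have infinite capacity. The source is joined to $\hA$, and $V\setminus\hA$ to the sink, by arcs of capacity $\kappa$.

\subsection{A sufficient condition}

Let $h_i=\lambda_i/(2r)$. A spectral gap is at most $2$, so $h_i\le1$.

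\begin{lemma}\label{lem:suff}
Suppose that $k\le\e n$ and $h_1,h_2\ge1000\e$. Suppose also that every nonempty $Y\subseteq T$ satisfies
\begin{enumerate}
\item[(a)] $|\Gamma(Y)|>\min\{c|Y|,m_2\}$, and
\item[(b)] $|\Gamma(Y)|\ge8|Y|/h_1$ or $|\Gamma(Y)|>n/10$,
\end{enumerate}
and that the same holds for $T'$ with the indices exchanged. Then Algorithm~\ref{alg:gap} outputs $\{S,S'\}$.
\end{lemma}

We begin with the rounding in step 1, which is used again in Section~\ref{sec:nogap}.

\begin{lemma}\label{lem:cluster}
Suppose that the solution of SDP~\ref{sdp:basic} satisfies $\sum_{v\in S}\norm{u_v-z}^2+\sum_{v\in S'}\norm{u_v-z'}^2\le\beta n$ for some vectors $z,z'$. Then $|\hA\triangle S|\le2\beta n$ or $|\hA\triangle S'|\le2\beta n$.
\end{lemma}
\begin{proof}
We may take $z,z'$ to be the means over $S,S'$. Then $z'=-z$ and $\norm z^2\ge1-\beta$. Let $U$ be the Gram matrix, and let $x$ equal $n^{-1/2}$ on $S$ and $-n^{-1/2}$ on $S'$. Then $x^TUx=n\norm z^2\ge(1-\beta)n$. Since $U\succeq0$ has trace $n$, its eigenvalues other than the largest are at most $\beta n$. For a top unit eigenvector $w$ we get $(1-\beta)n\le n\langle x,w\rangle^2+\beta n$, that is, $\norm{x-\langle x,w\rangle w}^2\le2\beta$. Each coordinate in which $\langle x,w\rangle w$ does not have the sign of $x$ contributes at least $1/n$ to this.
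\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:suff}]
Let $H$ be the graph placed on $I$ in step 3 of the model, with degrees in $[\Delta,r\Delta]$. For any vectors $(u_v)_{v\in I}$ with mean $z$, the variational description of the spectral gap gives
\begin{equation}\label{eq:poincare}
\sum_{vw\in E(H)}\norm{u_v-u_w}^2\ \ge\ \lambda_1\min_{y}\sum_{v\in I}\deg_H(v)\norm{u_v-y}^2\ \ge\ \lambda_1\Delta\sum_{v\in I}\norm{u_v-z}^2 .
\end{equation}
Apply this to the indicator of a set $X\subseteq I$ with $|X|\le M_1/2$. At least $\lambda_1\Delta|X|/2$ edges of $H$ leave $X$, so
\begin{equation}\label{eq:vexp}
X\text{ has at least }h_1|X|\text{ neighbors in }I\setminus X.
\end{equation}

\emph{Step 1 finds a rough partition.} For the SDP vectors, the left side of \eqref{eq:poincare} is at most $\frac{r\Delta}2\sum_{v\in I}\eta_v$. Hence $\sum_{v\in I}\norm{u_v-z}^2\le\sum_{v\in I}\eta_v/(4h_1)$. Each $t\in T$ has $\norm{u_t-z}^2\le4$. Since $\sum_v\eta_v\le4k$, the sum in Lemma~\ref{lem:cluster} is at most $k/\min\{h_1,h_2\}+4k\le n/200$. After renaming the sides if necessary, $|\hA\triangle S|\le n/100$.

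\emph{Step 2 places the interiors.} Comparison with the separation $(I,T,S')$ shows that the optimal separation has $\Phi\le\e n+\kappa n/100$. As $\kappa\le1$,
\[
|S\setminus A|\le|Z|+|B\cap\hA|+|S\setminus\hA|\le\Phi/\kappa+n/100\le n/10 .
\]
In the same way $|S'\setminus B|\le n/10$. Put
\[
X=I\cap B,\quad Y=T\cap B,\quad W=I\cap Z,\qquad X'=I'\cap A,\quad Y'=T'\cap A,\quad W'=I'\cap Z.
\]
All neighbors of $X$ in $I\setminus X$ lie in $W$, so $|X|\le|W|/h_1$ by \eqref{eq:vexp}. Also $\Gamma(Y)\subseteq X\cup W\subseteq S\setminus A$, so (b) gives $8|Y|/h_1\le|X|+|W|\le2|W|/h_1$. Thus
\begin{equation}\label{eq:XYW}
\kappa|X|\le|W|/20\qquad\text{and}\qquad|Y|\le|W|/4,
\end{equation}
and likewise for $X',Y',W'$.

Let $Z^*=(Z\cap(T\cup T'))\cup Y\cup Y'$. We have $T\setminus Z^*\subseteq A$ and $T'\setminus Z^*\subseteq B$, so $(S\setminus Z^*,Z^*,S'\setminus Z^*)$ is a separation. Inside $S$, passing to it moves $X$ and $W$ to the first part and $Y$ to the separator. These moves change $\Phi$ by at most
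\[
\kappa|X|-(1-\kappa)|W|+|Y|\le-|W|/2,
\]
where we used \eqref{eq:XYW} and $\kappa\le1/20$. The moves inside $S'$ change $\Phi$ by at most $-|W'|/2$. By optimality $W=W'=\emptyset$, and then $X,Y,X',Y'$ are empty by \eqref{eq:XYW}. Hence $I\subseteq A\subseteq S$ and $I'\subseteq B\subseteq S'$.

\emph{Step 3 places the boundary.} The set $S$ is feasible in step 3. Every feasible set has the form $P=(S\setminus Y)\cup Y'$ for some $Y\subseteq T$ and $Y'\subseteq T'$. Then $\partial P$ contains $\Gamma(Y)$ and $\Gamma(Y')$. It contains $Y$ and $Y'$, because by (a) every boundary vertex has a random neighbor. A vertex of $T'\setminus Y'$ can be missing from $\partial P$ only if its neighbors from step 4 of the model lie in $Y$, and there are at most $\min\{c|Y|,m_2\}$ such vertices. The same reasoning applies to $T\setminus Y$. Therefore
\[
f(P)\ge k+\big(|\Gamma(Y)|-\min\{c|Y|,m_2\}\big)+\big(|\Gamma(Y')|-\min\{c|Y'|,m_1\}\big).
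\]
By (a), this exceeds $k=f(S)$ unless $Y=Y'=\emptyset$.
\end{proof}

\subsection{Satisfying the sufficient condition}

\begin{lemma}\label{lem:nbrs}
Let $m\le n/1000$.
\begin{enumerate}
\item[(a)] With probability at least $1-e^{-n/100}$, every $Y\subseteq T$ with $p|Y|\ge1/2$ has $|\Gamma(Y)|>n/10$.
\item[(b)] If $Y\subseteq T$ has size $y$, $py\le1/2$ and $0<a\le D$, then
$\Pr[\,|\Gamma(Y)|\le ay\,]\le e^{-y(\psi(D,a)-2apy)}$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $|Y|=y$ we have $|\Gamma(Y)|\sim\Bin(M,1-\rho)$, where $\rho=(1-p)^y$. In (a) the mean is at least $(1-e^{-1/2})M\ge0.19n$. By Hoeffding's bound a given set fails with probability at most $e^{-0.03n}$, and there are at most $2^m$ sets.

For (b), let $\alpha=a/D\le1$. Since $1/\rho-1\le py/(1-py)\le py(1+2py)$,
\[
\E\,\alpha^{|\Gamma(Y)|}=\rho^M\big(1+\alpha(1/\rho-1)\big)^M\le\exp\big(-yD+ay(1+2py)\big).
\]
By Markov's inequality, the probability in question is at most $\alpha^{-ay}$ times this.
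\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
The hypotheses give $\e\le2/C$ and $h_i\ge C\e/2$. For large $C$ it thus remains to check (a) and (b) of Lemma~\ref{lem:suff}. By Lemma~\ref{lem:nbrs}(a), we need only consider sets of size $y<1/(2p)$.

Note that $\min\{cy,m_2\}=\min\{\bar cy,m_2\}$. If a set violates (a), then so does a subset of size $y\le\lceil m_2/\bar c\rceil$. For such $y$ we have $\bar cy\le2\e n$, so $2\bar cpy\le9\e D\le\mu D/2$ when $C$ is large. By Lemma~\ref{lem:nbrs}(b) and Fact~\ref{fact:psi}, a violating set exists with probability at most
\[
\sum_{y\ge1}\frac{m^y}{y!}\,e^{-y(\ln m+\mu D/2)}\le2e^{-\mu D/2}.
\]
For (b), take $a=8/h_1\le16D/C$. When $C$ is large,
\[
\psi(D,a)-2apy\ge\psi(D,a)-a\ge(1-\gamma/4)D\ge\ln m+\gamma D/4 .
\]
The same union bound gives failure probability at most $2e^{-\gamma D/4}$. We add up the failure probabilities on both sides and use $D_i\le n$.
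\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:window}, first part]
Run Algorithm~\ref{alg:gap} with $\e=\lambda/(2000r)$. By Lemma~\ref{lem:nbrs}(a), it suffices that $|\Gamma(Y)|>a|Y|$ for all nonempty $Y$ with $p|Y|<1/2$. By Lemma~\ref{lem:nbrs}(b), this fails with probability at most $\sum_{y\ge1}\xi^y/y!$, where $\xi=me^{-\psi(D,a)+a}=me^{-D}(e^2D/a)^a$. The hypothesis on $D$ gives $\xi\to0$.
\end{proof}

\section{Exact Recovery without a Spectral Gap}\label{sec:nogap}

In this section the model is symmetric, $k=2m$, and $m$ is large. For $Y\subseteq T$ let
\[
\sigma(Y)=|\Gamma(Y)\cap\Gamma(T\setminus Y)|.
\]
If a set $A$ splits $T$ into $Y$ and $T\setminus Y$, then the vertices counted by $\sigma(Y)$ all lie in $\partial A\cap I$.

\subsection{A sufficient condition}

Let $0<\theta\le1/2$ and $L\ge128k/\theta$. We call the instance \emph{$(\theta,L)$-good} if the following hold on both sides.
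\begin{enumerate}
\item[(P1)] For all vectors $(u_t)_{t\in T}$, with $t_1,t_2$ independent and uniform on the right,
\[
\sum_{v\in I}\ \max_{t_1,t_2\in\Gamma(v)}\norm{u_{t_1}-u_{t_2}}^2\ \ge\ L\,\E_{t_1,t_2\in T}\norm{u_{t_1}-u_{t_2}}^2 .
\]
\item[(P2)] Every $Y\subseteq T$ with $|Y|\le m/2$ has $(1-\theta)\sigma(Y)\ge|Y|+\min\{c|Y|,m\}$.
\item[(P3)] The edges with at least one endpoint in $I$ form a connected graph on $S$.
\end{enumerate}
Applying (P1) to an indicator function gives
\begin{equation}\label{eq:tangle}
\sigma(Y)\ge3L/8\qquad\text{whenever }m/4\le|Y|\le3m/4 .
\end{equation}

\begin{definition}
A set $F\subseteq V$ is \emph{anchored at $T$} if $|\partial U\cup(F\cap U)|\ge L/4$ for every $U\subseteq V$ with $|U\cap T|\ge m/2$.
\end{definition}

\begin{lemma}\label{lem:integral}
Let the instance be $(\theta,L)$-good and let $q\le L/32$. Suppose that $F$ is anchored at $T$, that $F'$ is anchored at $T'$, and that $S$ is admissible. Then SDP~\ref{sdp:seed} has optimum $k$, and the rounding of every solution of value at most $k+\theta/20$ is $S$.
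\end{lemma}

We first prove a statement about sets. Call $A$ \emph{aligned} if $|T\setminus A|\le m/2$ and $|T'\cap A|\le m/2$.

\begin{lemma}\label{lem:stable}
In a $(\theta,L)$-good instance, every aligned set $A$ satisfies
\[
|\partial A\cap(T\cup T')|\ge k-(1-\theta)\,|\partial A\cap(I\cup I')|.
\]
Moreover $f(A)>k$ unless $A=S$.
\end{lemma}
\begin{proof}
Let $Y=T\setminus A$ and $Y'=T'\cap A$. A vertex of $T\cup T'$ outside $\partial A$ either lies in $Y\cup Y'$ or has a neighbor there from step 4 of the model. So there are at most $|Y|+|Y'|+\min\{c|Y|,m\}+\min\{c|Y'|,m\}$ such vertices. By (P2) this is at most $(1-\theta)(\sigma(Y)+\sigma(Y'))$, which proves the inequality.

It follows that $f(A)\ge k+\theta|\partial A\cap(I\cup I')|$. If the last set is empty, then by (P3) the set $A$ splits neither $S$ nor $S'$, and so $A=S$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:integral}]
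Take any feasible solution, and put
\[
x_v=d(\omega,v)=1-d(\omega',v),\qquad\delta=\E_{t\in T}\,x_t,\qquad\delta'=\E_{t\in T'}(1-x_t),\qquad\Lambda=\sum_{v\in I\cup I'}\ell_v .
\]
We claim that
\begin{equation}\label{eq:delta}
\delta,\delta'\le16\Lambda/L .
\end{equation}
Define $g(w)=\E_{t\in T}(t|w)_\omega$ for $w\in V$. The triangle inequalities give $0\le g\le\delta$ and $|g(w)-g(w')|\le d(w,w')$. Averaging \eqref{eq:lift} over $v\in T$ gives $\sum_{w\in F}g(w)\le q\delta$. By (P1),
\[
\E_{w\in T}\,[\delta-g(w)]=\tfrac12\E_{t,w\in T}\,d(t,w)\le\Lambda/(2L).
\]
If $\delta\le2\Lambda/L$ there is nothing to prove. Otherwise the last expectation is less than $\delta/4$, so $g>\delta/2$ on at least half of $T$. As $F$ is anchored at $T$, the set $U_s=\{w:g(w)>s\}$ then satisfies $f(U_s)+|F\cap U_s|\ge L/4$ for all $s\in[0,\delta/2]$. The values of $s$ for which $v\in\partial U_s$ have measure at most $\min\{\ell_v,\delta\}$. We use the first bound for interior vertices and the second for $T\cup T'$, and integrate over $s$:
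\[
L\delta/8\le\Lambda+k\delta+q\delta .
\]
Since $k+q\le L/16$, this proves \eqref{eq:delta} for $\delta$. The proof for $\delta'$ uses $\omega',F',T'$ in the same way.

Now let $s$ be uniform in $(0,1)$ and let $A_s=\{v:x_v<s\}$. Then $\Pr[v\in\partial A_s]\le\ell_v$ for every $v$. By Markov's inequality, $A_s$ fails to be aligned with probability at most $2\delta+2\delta'\le64\Lambda/L$. Taking expectations in Lemma~\ref{lem:stable} gives
\[
\sum_{v\in T\cup T'}\ell_v\ge k(1-64\Lambda/L)-(1-\theta)\Lambda .
\]
We add $\Lambda$ and use $L\ge128k/\theta$ to obtain $\sum_v\ell_v\ge k+\theta\Lambda/2$. As $S$ is admissible, the optimum is $k$.

A solution of value at most $k+\theta/20$ therefore has $\Lambda\le1/10$. By (P3), any two vertices of $S$ are joined by a simple path in which every edge has an endpoint $v\in I$. Such an edge has $d$-length at most $\ell_v$, and each $v$ is charged at most twice. So $S$ has $d$-diameter at most $2\Lambda$, and $x_v\le\delta+2\Lambda\le3\Lambda<1/2$ on $S$. In the same way $x_v>1/2$ on $S'$.
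\end{proof}

\subsection{Finding the seeds}

\begin{lemma}\label{lem:anchor}
The following hold in a $(\theta,L)$-good instance.
\begin{enumerate}
\item[(a)] If $|S\setminus F|\le L/8$, then $F$ is anchored at $T$.
\item[(b)] If $F$ is anchored at $T$ and $|A\cap T|\ge m/2$, then $F_A=(F\cap A)\cup\partial A$ is anchored at $T$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $|U\cap T|\ge m/2$. For (a), choose $Y\subseteq U\cap T$ of size $\lceil m/2\rceil$. Then $\Gamma(Y)\cap F\subseteq\partial U\cup(F\cap U)$, and $|\Gamma(Y)\cap F|\ge3L/8-L/8$ by \eqref{eq:tangle}.

For (b), suppose that $|\partial U\cup(F_A\cap U)|<L/4$. Then $|U\cap T|>3m/4$ by \eqref{eq:tangle}, so $U^*=U\cap A$ contains more than $m/4$ vertices of $T$. If $v\in\partial U^*\setminus\partial U$, then $N[v]\subseteq U$ and $A$ splits $N[v]$, so $v\in\partial A\cap U$. Hence
\[
\partial U^*\cup(F\cap U^*)\subseteq\partial U\cup(F_A\cap U),
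\]
and the left side has fewer than $L/4$ elements. By \eqref{eq:tangle} again, $|U^*\cap T|>3m/4$. So $U^*$ contradicts the assumption that $F$ is anchored.
\end{proof}

Part (a) supplies seeds when a rough partition is available. When it is not, we use (b) repeatedly. Let $q_0=C_1k\ln k$, where $C_1$ is a sufficiently large absolute constant. Call $F$ \emph{unbreakable} if every $A$ with $f(A)\le k$ satisfies $\min\{|F\cap A|,|F\setminus A|\}\le q_0$. The next lemma holds in every graph and is proved in Appendix~\ref{app:split}.

\begin{lemma}\label{lem:split}
There is a randomized polynomial time procedure that, given $F$ and $k\ge2$, either gives up or returns a set $A$ with $3f(A)<\min\{|F\cap A|,|F\setminus A|\}$. If $F$ is not unbreakable, it gives up with probability at most $e^{-n}$.
\end{lemma}

\begin{proposition}\label{prop:search}
There is a randomized polynomial time algorithm that, given $k$, $\theta$ and a $(\theta,L)$-good instance with $L\ge32q_0$, outputs $\{S,S'\}$ with probability $1-e^{-\Omega(n)}$.
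\end{proposition}
\begin{proof}
\emph{Building a list.} Start with the list containing only $V$, and apply Lemma~\ref{lem:split} once to each set that enters the list. When it returns a set $A$ for $F$, replace $F$ by $F_A$ and $F_{V\setminus A}$. If $a\le b$ are the sizes of $F\cap A$ and $F\setminus A$ in some order, the squared sizes of the new sets add up to at most
\[
(4a/3)^2+(b+a/3)^2\le a^2+b^2+14ab/9<|F|^2 .
\]
So there are at most $n^2$ replacements. With probability $1-e^{-\Omega(n)}$ all sets in the final list are unbreakable, and we assume this. Discard those with at most $3q_0$ elements.

By Lemma~\ref{lem:anchor}, the list contains at every stage a set anchored at $T$. Let $F$ be such a set at the end. Taking $U=S$ in the definition gives $|F\cap S|\ge L/4-k>3q_0$. So $F$ is not discarded, and $|F\setminus S|\le q_0$ because $F$ is unbreakable. Likewise the list contains a set $F'$ anchored at $T'$ with $|F'\cap S|\le q_0$.

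\emph{Trying all pairs.} For each ordered pair $(F_1,F_2)$ from the list, solve SDP~\ref{sdp:seed} with these seeds and $q=q_0$ to within $\theta/20$, skipping infeasible programs. Accept the rounding $A$ if it is admissible, $|A|=n/2$, $f(A)\le k$, and $f(A)$ exceeds the computed value by at most $1/2$. Output $\{A,V\setminus A\}$ for any accepted $A$. By Lemma~\ref{lem:integral}, the pair $(F,F')$ produces $S$, which is accepted.

\emph{No other cut is accepted.} Suppose that $A\notin\{S,S'\}$ is accepted for $(F_1,F_2)$. Since $f$ takes integer values, $A$ minimizes $f$ among admissible sets. By Lemma~\ref{lem:stable}, neither $A$ nor its complement is aligned. So $A$ contains less than half of both $T$ and $T'$, or more than half of both. Replacing $(A,F_1,F_2)$ by $(V\setminus A,F_2,F_1)$ if necessary, we assume the former. Since $F_1$ is unbreakable, we may also assume that $|F_1\setminus S|\le q_0$, after renaming the sides if necessary.

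The set $A\cup S$ is aligned. It differs from $S$, because $|A|=|S|$ and $A\ne S$. Hence $f(A\cup S)>f(S)$, and submodularity gives $f(A\cap S)<f(A)\le k$. Now $|F_1\cap A\cap S|\ge|F_1|-2q_0>q_0$, so unbreakability gives $|F_1\setminus(A\cap S)|\le q_0$. Also $|F_2\cap A\cap S|\le q_0$. Thus $A\cap S$ is admissible, which contradicts the minimality of $f(A)$.
\end{proof}

\subsection{Satisfying the sufficient condition}

We use the matrix Chernoff bound \cite[Theorem 1.1]{Tro12} in the following form. Let $P_v$ be independent random symmetric matrices of dimension at most $m$ with $0\preceq P_v\preceq\mathrm{Id}$ and $\sum_v\E P_v=\nu\,\mathrm{Id}$. Then for $\alpha\in(0,1)$, we have $\sum_vP_v\succeq\alpha\nu\,\mathrm{Id}$ with probability at least $1-me^{-\nu\psi(1,\alpha)}$.

\begin{lemma}\label{lem:matrix}
Let $2\le b\le m$ be an integer, $\pi=\Pr[\Bin(m,p)\ge b]$ and $\nu=M\pi(b-1)/(m-1)$. For every $\alpha\in(0,1)$, property (P1) holds with $L=\alpha M\pi$ with probability at least $1-me^{-\nu\psi(1,\alpha)}$.
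\end{lemma}
\begin{proof}
For each $v\in I$ with $|\Gamma(v)|\ge b$, choose a uniformly random $b$-subset of $\Gamma(v)$. Let $P_v$ be the orthogonal projection of $\mathbb R^T$ onto the vectors that are supported on this subset and have sum zero. For the other $v$ let $P_v=0$. By symmetry and a comparison of traces, $\sum_v\E P_v=\nu\Pi$, where $\Pi$ is the projection onto all vectors of sum zero. Applying the matrix Chernoff bound on that subspace gives $\sum_vP_v\succeq\alpha\nu\Pi$ with the stated probability.

Apply this inequality to each coordinate of the vectors $u_t$ and sum. The contribution of $P_v$ is $1/b$ times the sum of $\norm{u_{t_1}-u_{t_2}}^2$ over the $\binom b2$ pairs of its subset. This is at most $\frac{b-1}2\max_{t_1,t_2\in\Gamma(v)}\norm{u_{t_1}-u_{t_2}}^2$. The contribution of $\Pi$ is $\frac m2\E\norm{u_{t_1}-u_{t_2}}^2$. Finally, $\alpha\nu m/(b-1)\ge\alpha M\pi$.
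\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We choose constants in the following order: $\theta\le1/10$ small in terms of $\gamma$; $\beta=\theta/2400$; $C_0\ge\theta^{-3}$ with $e^{-C_0/2}\le\beta$; and finally $\e_0$ small and $C$ large. Note that $D\ge\ln m\to\infty$.

We make two preliminary remarks. First, (P2) and (iii) give (P3) with probability $1-o(1)$. Indeed, (P2) implies $\sigma(Y)>0$ for every nonempty proper subset $Y$ of $T$, so $T$ lies in one component of the random edges. If $\lambda>0$, then $I$ is connected. Otherwise every vertex of $I$ has a random neighbor, except with probability $M(1-p)^m=o(1)$. Second, for $|Y|=y$,
\begin{equation}\label{eq:sigma}
\sigma(Y)\sim\Bin\Big(M,\ \big(1-(1-p)^y\big)\big(1-(1-p)^{m-y}\big)\Big),\qquad 1-(1-p)^y\ge\frac{py}{1+py}.
\end{equation}

\medskip\noindent\textbf{Case 1: $pm<C_0$ and $\lambda D\ge Cr$.}
Here $\e=2m/n\le pm/D<C_0/D$, so $\lambda\ge\frac{C}{1+C_0}\,r(\e+1/D)$. Theorem~\ref{thm:gap} applies.

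\medskip\noindent\textbf{Case 2: $pm<C_0$ and $K:=pmD\ge C\tau$.}
Recall that $\tau\ge\bar c+\ln m$. For $1\le y\le m/2$, \eqref{eq:sigma} gives $\E\sigma(Y)\ge yK/(8C_0^2)$. So $\sigma(Y)\ge yK/(16C_0^2)\ge4\bar cy$, except with probability $e^{-yK/(64C_0^2)}\le m^{-3y}$. A union bound gives (P2).

Apply Lemma~\ref{lem:matrix} with $b=2$ and $\alpha=1/2$. Splitting $T$ into two parts of size at least $m/3$ shows that $\pi\ge(pm/(6C_0))^2$. Hence $\nu\ge K/(36C_0^2)$, and with probability $1-o(1)$ property (P1) holds with
\[
L=\frac{mK}{72C_0^2}\ge\frac{Cm\ln m}{72C_0^2}\ge\max\{32q_0,\ 128k/\theta\}.
\]
Proposition~\ref{prop:search} applies.

\medskip\noindent\textbf{Case 3: $pm\ge C_0$.}
We show that the instance is good with $L=\theta n/4$. This is at least $128k/\theta$ when $\e_0$ is small.

For (P1), apply Lemma~\ref{lem:matrix} with $b=\lceil(1-\theta)pm\rceil$ and $\alpha=\theta$. Chebyshev's inequality gives $\pi\ge1-\theta$, so $\nu\ge(1-3\theta)D$ and $\alpha M\pi\ge L$. For small $\theta$ we have $(1-3\theta)\psi(1,\theta)\ge1-\gamma/4$. By Fact~\ref{fact:psi}, the failure probability is then at most $e^{-\gamma D/4}$.

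For (P2), let $1\le y\le m/2$, so that $1-(1-p)^{m-y}\ge1-\theta$. If $py\ge\theta$, then $\E\sigma(Y)\ge\theta n/8$ by \eqref{eq:sigma}. So $\sigma(Y)\ge\theta n/16\ge4m$ except with probability $e^{-\theta n/64}$, and for small $\e_0$ we can take a union bound over $2^m$ sets. If $py<\theta$, then $\E\sigma(Y)\ge(1-2\theta)Dy$, and it suffices that $\sigma(Y)>ay$ for $a=(\bar c+1)/(1-\theta)$. For large $m$ we have $|a-\bar c|\le3\theta D$. Since $\bar c\le D/(1+\gamma)$, this gives $a\le(1-2\theta)D$ for small $\theta$. The function $\psi$ is homogeneous, and uniformly continuous on $[1/2,1]\times(0,1]$. So for small $\theta$, Fact~\ref{fact:psi} gives
\[
\psi\big((1-2\theta)D,a\big)\ge\psi(D,\bar c)-\mu D/2\ge\ln m+\mu D/2 .
\]
By the Chernoff bound and a union bound, these sets all satisfy (P2) except with probability $2e^{-\mu D/2}$.

It remains to find seeds. If $Y\subseteq T$ and $|Y|\ge m/2$, then $\E|I\setminus\Gamma(Y)|\le\beta n/2$. By Hoeffding's bound, $|I\setminus\Gamma(Y)|\le\beta n$ for all such $Y$, except with probability $2^me^{-\beta^2n}=o(1)$.

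Solve SDP~\ref{sdp:basic}, and let $z$ be the mean of the vectors of $T$. The left side of (P1) is at most $4\sum_v\eta_v\le16k$, so $\E_{t\in T}\norm{u_t-z}^2\le8k/L$. Thus $Y=\{t\in T:\norm{u_t-z}^2\le16k/L\}$ has at least $m/2$ elements. We have $\norm{u_v-z}^2\le2\eta_v+32k/L$ for $v\in\Gamma(Y)$, and $\norm{u_v-z}^2\le4$ for the other vertices of $S$. Over both sides, the sum in Lemma~\ref{lem:cluster} is at most
\[
8k+32kn/L+4(2\beta n+k)=(12+128/\theta)k+8\beta n\le9\beta n .
\]
After renaming the sides if necessary, $|\hA\triangle S|\le18\beta n\le L/32$. Take $F=\hA$, $F'=V\setminus\hA$ and $q=L/32$. Then $S$ is admissible, and the seeds are anchored by Lemma~\ref{lem:anchor}(a). By Lemma~\ref{lem:integral}, solving and rounding SDP~\ref{sdp:seed} returns $S$.
\end{proof}

\section{Instances where Exact Recovery is Impossible}\label{sec:lower}

It suffices to give an adversary that, with probability $1-o(1)$, produces a graph with an automorphism $\varphi$ such that $\varphi(S)\notin\{S,S'\}$. To see this, let the adversary also label the vertices by a uniformly random bijection $\pi$. The labelings $\pi$ and $\pi\circ\varphi$ give the same labeled graph and different planted bisections, so any algorithm errs with conditional probability at least $1/2$.

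\subsection{Boundary vertices of low degree}

\begin{lemma}\label{lem:gadget}
Let $a=\min\{c,m-1\}$. Suppose that some $t\in T$ and some $t'\in T'$ have at most $a$ random neighbors each. Then the adversary can create such an automorphism.
\end{lemma}
\begin{proof}
Choose sets $X,X',B,B'$ of size $a$ with
\[
\Gamma(t)\subseteq X\subseteq I,\qquad\Gamma(t')\subseteq X'\subseteq I',\qquad B\subseteq T\setminus\{t\},\qquad B'\subseteq T'\setminus\{t'\}.
\]
Make any legal choice in step 3. In step 4, join $t$ to $B'$ and $t'$ to $B$, and match the remaining vertices of $T$ with those of $T'$. In step 5, join $t$ to $X$ and $t'$ to $X'$, and turn $S\setminus\{t\}$ and $S'\setminus\{t'\}$ into cliques. Exchanging $t$ with $t'$, $X$ with $B$, and $B'$ with $X'$ is an automorphism. It maps $S$ to $(S\setminus\{t\})\cup\{t'\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower} under (i$'$), and of the second part of Theorem~\ref{thm:window}]
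The random degrees of the boundary vertices are independent. By Lemma~\ref{lem:gadget} it suffices to show that
\begin{equation}\label{eq:lowdeg}
m\Pr[\Bin(M,p)\le a]\to\infty .
\end{equation}
This probability decreases with $p$, so under (i$'$) we may assume that $D=(1-\gamma)\tau$. If $D\le a$, the probability is at least $1/2$, since a median of the distribution is at most $\lceil D\rceil$. This covers the case $c\ge m$, where $\tau\sim m$.

Otherwise $a=c=\bar c<D$. Then $\ln m=\psi(\tau,c)\ge\gamma^2\tau/2$, so $c<D=O(\ln m)$ and $D^2/M\to0$. Also $\psi(D,c)\le(D/\tau)\psi(\tau,c)=(1-\gamma)\ln m$. By Stirling's formula,
\[
\Pr[\Bin(M,p)=c]=(1+o(1))\frac{e^{-D}D^c}{c!}=\Omega\big(e^{-\psi(D,c)}/\sqrt c\big)\ge m^{-1+\gamma-o(1)},
\]
which gives \eqref{eq:lowdeg}.

For Theorem~\ref{thm:window} we may likewise assume that $D=\ln m+c\ln\ln m-w$, where $w\to\infty$ and $w\le\ln\ln m$. Then $m\Pr[\Bin(M,p)=c]\sim e^w/c!\to\infty$.
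\end{proof}

\subsection{Weakly connected interiors}

\begin{proof}[Proof of Theorem~\ref{thm:lower} under (ii$'$)]
If $D\le\tau/2$, then (i$'$) applies. We may therefore assume that $D\ge\frac12\ln m$, and hence that $pm\le2$.

\emph{A vertex with private neighbors.} Call $t\in T$ \emph{private} if $\sigma(\{t\})=0$. Let $\rho=p(1-(1-p)^{m-1})\le p^2m$. A given $t$ is private with probability $(1-\rho)^M\ge m^{-1+\gamma-o(1)}$. Two given vertices are both private with probability
\[
(1-2\rho+p^2)^M\le(1-\rho)^{2M}e^{2Mp^2}=(1+o(1))(1-\rho)^{2M},
\]
because $Mp^2\le(\ln m)/m$. By Chebyshev's inequality, with probability $1-o(1)$ the number of private vertices is asymptotic to its mean, which tends to infinity. Conditioned on being private, $t$ has random degree $\Bin(M,\frac{p-\rho}{1-\rho})$, which exceeds $2D$ with probability $o(1)$. So with probability $1-o(1)$ there is a private $t$ with $|\Gamma(t)|\le b:=\lceil2D\rceil$.

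We have $b\le4M/m+1=o(M)$, and with probability $1-o(1)$ a constant fraction of $I$ has no random neighbor. Pad $\Gamma(t)$ with such vertices to a set $J\subseteq I$ of size $b$. No random edge leaves $Q=J\cup\{t\}$. Define $t',J',Q'$ in the same way on the other side.

\emph{The interior graph.} For every $j\ge5$ there is a $4$-regular graph on $j$ vertices whose spectral gap is at least an absolute constant. For large $j$ this follows from \cite{Fri08}, and for the remaining $j$ any connected $4$-regular graph will do. Place such graphs on $J$ and on $I\setminus J$, and join them by one edge $xy$ with $x\in J$. All degrees are $4$ or $5$.

To bound the gap, take $g:I\to\mathbb R$, and let $\mathcal E$ be the sum of $(g(v)-g(w))^2$ over the edges. Let $z_0$ and $z$ be the means of $g$ on $J$ and $I\setminus J$. Both $\sum_{J}(g-z_0)^2$ and $\sum_{I\setminus J}(g-z)^2$ are $O(\mathcal E)$. Comparing the two means through the edge $xy$ gives $(z-z_0)^2=O(\mathcal E)$. Hence $\sum_I(g-z)^2=O(b\,\mathcal E)$, and the spectral gap is $\Omega(1/D)$. This is at least $\lambda$ if $C'$ is large. Do the same in $I'$, with an edge $x'y'$.

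\emph{The automorphism.} Choose $w\in T\setminus\{t\}$ and $w'\in T'\setminus\{t'\}$. In step 4 use a perfect matching that contains $tw'$ and $t'w$. In step 5 turn $Q$, $S\setminus Q$, $Q'$ and $S'\setminus Q'$ into cliques. The only edges leaving $Q$ are $xy$ and $tw'$, and the only edges leaving $Q'$ are $t'w$ and $x'y'$. Exchange $Q$ with $Q'$ so that $x\leftrightarrow t'$ and $t\leftrightarrow x'$, and also exchange $y\leftrightarrow w$ and $w'\leftrightarrow y'$. This is an automorphism, and it maps $S$ to $(S\setminus Q)\cup Q'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower} under (iii$'$)]
With probability $1-o(1)$, some $v\in I$ and some $v'\in I'$ have no random neighbor. The adversary adds no edges in steps 3 and 5. Then $v$ and $v'$ are isolated, and exchanging them is an automorphism.
\end{proof}

\appendix
\section{Proof of Lemma~\ref{lem:split}}\label{app:split}

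For each integer $s$ with $q_0<s\le|F|/2$, consider the following system. Its variables are numbers $y_v\in[0,1]$ and $\ell_v\ge0$ for $v\in V$, and a pseudometric $d$ on $V$.
\begin{gather*}
\sum_{v\in V}\ell_v\le k,\qquad\sum_{v\in F}y_v=s,\qquad|y_v-y_w|\le d(v,w)\quad(v,w\in V),\\
d(w,w')\le\ell_v\quad(w,w'\in N[v]),\qquad\sum_{w\in F}\max\{0,\,y_v-d(v,w)\}\le s\,y_v\quad(v\in V).
\end{gather*}
This can be written as a linear program of polynomial size. If $F$ is not unbreakable, there is a set $A^*$ with $f(A^*)\le k$ and $q_0<|F\cap A^*|\le|F|/2$. Its indicator and its cut metric give a solution for $s=|F\cap A^*|$. In any solution, the last constraint shows that for $y_v>0$ and $0\le\alpha<1$,
\begin{equation}\label{eq:ball}
|\{w\in F:d(v,w)\le\alpha y_v\}|\le s/(1-\alpha).
\end{equation}

\paragraph{Rounding.}
Choose $\rho$ uniformly in $(0,1)$, and then $R$ uniformly in $[\rho/16,\rho/8]$. The \emph{centers} are the vertices $z\in F$ with $y_z\in[\rho,2\rho]$. Order them at random, and assign each vertex to the first center within distance $R$ of it, if there is one. Put each resulting cluster into $A$ independently with probability $1/2$. Unassigned vertices stay outside $A$.

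\paragraph{Balance.}
By \eqref{eq:ball}, a cluster contains at most $8s/7\le4|F|/7$ vertices of $F$. A vertex $v\in F$ is a center with probability $y_v/2$, and then it belongs to some cluster. For each $w\in F$ outside that cluster, we have $v\in A$ and $w\notin A$ with conditional probability at least $1/4$. Therefore
\[
\E\min\{|F\cap A|,|F\setminus A|\}\ \ge\ \frac{\E\big[\,|F\cap A|\,|F\setminus A|\,\big]}{|F|}\ \ge\ \frac s2\cdot\frac37\cdot\frac14\ \ge\ \frac s{20}.
\]

\paragraph{Boundary.}
Fix $v\in V$ and a value $\rho\ge4\ell_v$. Let $z_1,z_2,\dots$ be the centers within distance $\rho/8$ of $N[v]$, sorted by their distances $d_1\le d_2\le\cdots$ to $N[v]$. They are within $\rho/2$ of one another, so by \eqref{eq:ball} there are at most $2s$ of them. If there is at least one, then $|y_v-y_{z_1}|\le3\rho/8$, which forces $\rho\in[y_v/3,2y_v]$.

If $v\in\partial A$, then some center is within distance $R$ of $N[v]$, and the first such center $z_j$ in the random order does not capture all of $N[v]$. This requires $d_j\le R<d_j+\ell_v$, which has probability at most $16\ell_v/\rho$. It also requires that $z_j$ come first among $z_1,\dots,z_j$, which independently has probability $1/j$. Summing over $j$ and integrating over $\rho$,
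\[
\Pr[v\in\partial A]\le4\ell_v+16\ell_v(1+\ln2s)\ln6\le36\,\ell_v(1+\ln2s).
\]
Hence $\E f(A)\le36k(1+\ln2s)$.

\paragraph{Conclusion.}
The variable $\min\{|F\cap A|,|F\setminus A|\}-3f(A)$ has mean at least $s/20-108k(1+\ln2s)$. This is at least $1$ for all $s>C_1k\ln k$, provided that $C_1$ is a large enough absolute constant. The variable is at most $n$, so it is positive with probability at least $1/n$. The procedure makes $n^2$ independent trials for each feasible $s$. It returns the first set for which the variable is positive, and gives up if there is none. \qed

\end{document}
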